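\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\cd}{\mathsf{c}_{d,s}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\indic}{\mathbf{1}}
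\let\div\relax
\DeclareMathOperator{\div}{div}

\title[Uniform-in-time convergence for periodic Riesz flows]{A short proof of sharp uniform-in-time mean-field convergence for periodic Riesz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodron de Courcel, Rosenzweig, and Serfaty on uniform-in-time mean-field convergence, at the rate $N^{\frac sd-1}$, for diffusive Riesz gradient flows on $\T^d$ with $d-2\le s<d$. We also reprove their well-posedness and relaxation theorem for the limiting PDE. The functional inequality for the modulated energy follows from one weighted energy estimate for the heat equation. It requires no dimension extension, stress-energy tensor, point-dependent smearing, or Kato--Ponce inequality. For the PDE, symmetrizing the nonlinearity removes the loss of derivatives, so that one fixed point argument covers all exponents and all bounded data.
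\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}
Consider $N$ particles on the torus $\T^d=\R^d/\Z^d$, $d\ge1$, which move according to
\begin{equation}\label{eq:SDE}
dx_i^t=\frac1N\sum_{j\ne i}\M\nabla\g(x_i^t-x_j^t)\,dt+\sqrt{2\sigma}\,dW_i^t,\qquad 1\le i\le N.
\end{equation}
Here $\sigma>0$, the $W_i$ are independent Brownian motions, and the constant matrix $\M$ is either $-\I$ (the \emph{gradient} case) or antisymmetric (the \emph{conservative} case). Throughout,
\[
d-2\le s<d,\qquad a\coloneqq\frac{d-s}{2}\in(0,1],
\]
and $\g$ is the repulsive periodic Riesz potential, that is, the function of mean zero with
\begin{equation}\label{eq:g}
(-\D)^{a}\g=\cd(\delta_0-1),\qquad
\cd\coloneqq\begin{cases}4^a\pi^{d/2}\Gamma(a)/|\Gamma(s/2)|,&s\ne0,\\ \frac12(4\pi)^{d/2}\Gamma(d/2),&s=0.\end{cases}
\end{equation}
Its singularity is $|x|^{-s}$ for $s>0$ and $-\log|x|$ for $s=0$. The law $f_N^t$ of $\ux_N^t=(x_1^t,\dots,x_N^t)$ is governed by the Liouville equation
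\begin{equation}\label{eq:liou}
\p_tf_N=-\sum_{i=1}^N\div_{x_i}\Big(f_N\,\frac1N\sum_{j\ne i}\M\nabla\g(x_i-x_j)\Big)+\sigma\sum_{i=1}^N\D_{x_i}f_N .
\end{equation}
The mean-field problem is to compare the empirical measure $\mu_N\coloneqq\frac1N\sum_i\delta_{x_i}$ with the solution of
\begin{equation}\label{eq:lim}
\p_t\mu=-\div(\mu\M\nabla\g*\mu)+\sigma\D\mu,\qquad\mu|_{t=0}=\mu^0 .
\end{equation}

Without noise, this was done by Duerinckx \cite{Due} and Serfaty \cite{Ser} using a modulated energy. Bresch, Jabin, and Wang \cite{BJW19,BJW23} treated gradient flows with noise by adding to it the relative entropy used in \cite{JW}. Rosenzweig and Serfaty \cite{RS23} observed, for $s<d-2$, that decay of $\mu^t$ makes such estimates uniform in time. Chodron de Courcel, Rosenzweig, and Serfaty \cite{CRS} then obtained uniform-in-time convergence for periodic gradient flows with $d-2\le s<d$, with the error $N^{\frac sd-1}$ that is sharp for the modulated energy. Later work reduces the error in the modulated free energy to $O(1/N)$ when $s<d/2$ \cite{DGR}. In the Coulomb case, \cite{LG} obtains bounds that are also uniform in $\sigma$, building on the functional inequality of \cite{CRS}.

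The purpose of this article is to prove the two main theorems of \cite{CRS}, over their whole range, by elementary arguments.

\subsection{The modulated free energy method}\label{ssec:MFE}
Let $\triangle$ be the diagonal of $(\T^d)^2$. For pairwise distinct points $\ux_N$ and a bounded probability density $\mu$, the \emph{modulated energy} is
\[
F_N(\ux_N,\mu)\coloneqq\frac12\iint_{\triangle^c}\g(x-y)\,d(\mu_N-\mu)^{\otimes2}(x,y).
\]
The normalized \emph{relative entropy} and the \emph{modulated free energy} are
\[
H_N(f_N|\mu^{\otimes N})\coloneqq\frac1N\int\log\frac{f_N}{\mu^{\otimes N}}\,df_N,\qquad
E_N(f_N,\mu)\coloneqq\sigma H_N(f_N|\mu^{\otimes N})+\int F_N(\ux_N,\mu)\,df_N .
\]
In the gradient case, the growth of $E_N$ is controlled by the \emph{commutator}
\begin{equation}\label{eq:I}
I_v(\ux_N,\mu)\coloneqq\iint q_v\,d(\mu_N-\mu)^{\otimes2},\qquad
q_v(x,y)\coloneqq(v(x)-v(y))\cdot\nabla\g(x-y)\,\indic_{x\ne y},
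\end{equation}
taken at $v=u^t\coloneqq\sigma\nabla\log\mu^t+\nabla\g*\mu^t$. Two tasks remain. One must bound $|I_v|$ by a norm of $v$ times $F_N$, up to the sharp additive error. One must also show that this norm of $u^t$ is integrable over $(0,\infty)$.

We know of three approaches to the first task. The one in \cite{CRS}, adapted from \cite{RS26}, passes to the Caffarelli--Silvestre extension, smears each charge on a sphere whose radius depends on its nearest neighbor, and uses a stress-energy tensor. Lee and Rose \cite{LR}, working on $\R^d$ with $d\ge3$, replace the extension by a superposition of Yukawa kernels. They keep the stress-energy tensor and the point-dependent radii. The approach closest to ours is that of Hess-Childs, Rosenzweig, and Serfaty \cite{HRS}, who avoid smearing by writing $\g$ as an average of rescaled Bessel potentials and cutting off the small scales. They treat each remaining scale with Kato--Ponce estimates and an extension for the Bessel operator. This uses more than $d/2$ derivatives of $v$. In high dimensions, parabolic smoothing of a $W^{2,\infty}$ datum does not make that many derivatives of $u^t$ integrable near $t=0$.

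For the second task, \cite{CRS} uses logarithmic Sobolev inequalities, hypercontractivity, and fractional Leibniz rules. It argues separately for $s<d-1$, $s=d-1$, and $s>d-1$, because in the last range $\nabla\g*\mu$ is less regular than $\mu$.

\subsection{Main theorem}
The following are Theorems 1.1 and 1.2 of \cite{CRS}. A solution of \eqref{eq:lim} means a locally bounded mild solution, as defined in \eqref{eq:mild}.

\begin{thm}\label{thm:WP}
Let $\mu^0\in L^\infty(\T^d)$, with $\mu^0\ge0$ if $\M=-\I$, and put $\bar\mu\coloneqq\int\mu^0$. Then \eqref{eq:lim} has a unique global solution. It is smooth for $t>0$, has mass $\bar\mu$, and satisfies $\inf\mu^0\le\mu^t\le\sup\mu^0$. For every $n\ge0$, there is $C=C(d,s,\M,n)$ such that, for all $t>0$,
\begin{equation}\label{eq:relax}
\|\nabla^{\otimes n}(\mu^t-\bar\mu)\|_{L^\infty}\le C\|\mu^0\|_{L^\infty}\big(1+\sigma^{-1}\|\mu^0\|_{L^\infty}\big)^{C}\min(\sigma t,1)^{-\frac n2}e^{-2\pi^2\sigma t}.
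\end{equation}
Moreover, let $X=L^\infty\cap\dot W^{\alpha,p}$ with $\alpha\ge0$ and $1\le p\le\infty$. If $\mu^0\in X$, then $\mu^t-e^{\sigma t\D}\mu^0$ belongs to $C([0,\infty),X)$. For each $T<\infty$, the solution map is Lipschitz from bounded sets of such data in $X$ into $L^\infty([0,T],X)$.
\end{thm}

For $\La\ge1$ and a constant $\Cs>0$, set
\begin{equation}\label{eq:epN}
\ep_N(\La)\coloneqq\frac{\log(N\La)}{2dN}\indic_{s=0}+\frac{\g(0)}{2N}\indic_{s<0}+\Cs\La^{\frac sd}N^{\frac sd-1}.
\end{equation}

\begin{thm}\label{thm:main}
There is $\Cs_0=\Cs_0(d,s)$ such that the following holds for every $\Cs\ge\Cs_0$. Let $\M=-\I$, and let $f_N$ be an entropy solution of \eqref{eq:liou} (Definition~\ref{def:ent}). Let $\mu$ solve \eqref{eq:lim}, where $\mu^0\in W^{2,\infty}(\T^d)$ is a probability density with $\inf\mu^0>0$. Then
\[
\Ec_N^t\coloneqq E_N(f_N^t,\mu^t)+\ep_N(\|\mu^t\|_{L^\infty})
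\]
satisfies
\begin{equation}\label{eq:main}
\forall t\ge0,\qquad 0\le\sigma H_N(f_N^t|(\mu^t)^{\otimes N})\le\Ec_N^t\le e^{C\min(\sqrt t,1)}\,\Ec_N^0,
\end{equation}
where $C$ depends only on $d,s,\sigma,\inf\mu^0$, and $\|\mu^0\|_{W^{2,\infty}}$.
\end{thm}

\begin{remark}
Estimate \eqref{eq:relax} implies the $L^p$ estimates of \cite[Theorem 1.1]{CRS}, and it does not need the Sobolev regularity assumed there for $s>d-1$. We have made two points of that statement precise. First, the rate of decay is proportional to $\sigma$, as it is in \cite[Section 4]{CRS} and as the case $\M=0$ requires. Second, $\mu$ is continuous in $X$ at $t=0$ exactly when the heat flow of $\mu^0$ is. This cannot hold for a discontinuous datum.
\end{remark}

\begin{remark}
For $s\ge0$, the quantity $\Ec_N^t$ is exactly that of \cite{CRS}. Negative $s$ occurs only for $d=1$, where $\g$ is continuous, and there the statement in \cite{CRS} needs two adjustments. The absolute value in \eqref{eq:g} makes $\g$ repulsive, as that paper assumes. The term $\g(0)/2N$ is needed for the lower bound $F_N\ge-\ep_N$, by which $\Cs$ is defined in \cite[Remark 5.7]{CRS}. Indeed, for $\mu=1$ and equally spaced points, $F_N=\frac12\g(0)(N^{s-1}-N^{-1})$.
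\end{remark}

\subsection{Comments on the proof}
We start from the classical formula $\g=\int_0^\infty\om(r)(\K_{2r}-1)\,dr$, where $\K_r$ is the heat kernel and $\om(r)$ is a multiple of $r^{a-1}$ (see, e.g., \cite{PS}). The hypothesis $s\ge d-2$ says precisely that $\om$ is nonincreasing. We cut the integral at the squared interparticle distance. The resulting lower bound for $F_N$, and its use on the small scales of $I_v$, are the heat kernel version of the argument of \cite{HRS}.

The first new step concerns the large scales. As noted in \cite{HRS}, the commutator of a single Gaussian is not bounded by the energy of that Gaussian. We therefore estimate all large scales together. With $\nu=\mu_N-\mu$, the field
\[
R_r=\K_r*(v\nu)-v\,(\K_r*\nu)
\]
solves a forced heat equation in the scale variable $r$. Its usual energy inequality can be integrated against any nonincreasing weight, and the weight $\om$ gives the bound on $I_v$. Commutators of this kind go back to DiPerna and Lions \cite{DL}. They have been studied through the heat flow, for linear transport equations, in \cite{AT,BCDJ}. Our inequality involves $\|\D v\|_{L^\infty}$ as well as $\|\nabla v\|_{L^\infty}$, so by itself it is weaker than those of \cite{CRS,RS26,LR}. Nothing is lost in Theorem~\ref{thm:main}, because the extra derivative of $u^t$ costs only the integrable factor $t^{-1/2}$.

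The second new step is to apply the symmetrization of Delort and Schochet \cite{Del,Sch} inside Duhamel's formula. The nonlinearity then becomes a bilinear convolution with an integrable kernel, for every $s$ in our range. No derivatives are lost, and the local existence time depends only on $\|\mu^0\|_{L^\infty}$. The maximum principle, $L^2$ decay, and interpolation then give Theorem~\ref{thm:WP}.

The overall Gr\"onwall scheme is that of \cite{CRS}. The inequality for $E_N$ is due to \cite{BJW19,BJW23}, and we include a proof. Theorem~\ref{thm:main} thus relies only on textbook facts.

\subsection{Organization of paper}
Section~\ref{sec:heat} collects the kernel bounds. Section~\ref{sec:WP} proves Theorem~\ref{thm:WP}, and Section~\ref{sec:ME} proves Theorem~\ref{thm:main}.

\subsection{Notation}
For $x\in\T^d$, $|x|$ is the distance to the origin. We write $\langle\varphi,m\rangle\coloneqq\int\varphi\,dm$ and identify densities with measures. Infima and suprema of bounded functions are essential ones. The norm of $X$ is $\|\varphi\|_{L^\infty}+\|(-\D)^{\alpha/2}\varphi\|_{L^p}$, with $\nabla^{\otimes\alpha}$ in place of $(-\D)^{\alpha/2}$ for integer $\alpha$. Constants $C$ may change from line to line and never depend on $N$.

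\section{Periodic Riesz potentials and the heat kernel}\label{sec:heat}
The kernel of $e^{r\D}$ on $\T^d$ is
\[
\K_r(x)=(4\pi r)^{-\frac d2}\sum_{n\in\Z^d}e^{-\frac{|x-n|^2}{4r}}=\sum_{\xi\in\Z^d}e^{-4\pi^2r|\xi|^2}e^{2\pi i\xi\cdot x},
\]
with the Euclidean norm in the exponents. Estimating the first series term by term gives, for all $r>0$,
\begin{equation}\label{eq:K}
|x||\nabla\K_r(x)|+r^{-\frac12}|x|\K_r(x)\le C\K_{2r}(x),\qquad\|\nabla^{\otimes n}\K_r\|_{L^1}\le C_nr^{-\frac n2}.
\end{equation}
It also gives $\K_r(0)=(4\pi r)^{-d/2}+O(1)$ for $r\le2$. The second series shows that $\K_r(0)\ge1$, and that $\K_r-1$ and each of its derivatives are $O(e^{-r})$ for $r\ge1$. Comparing Fourier coefficients, we find
\begin{equation}\label{eq:rep}
\g=\int_0^\infty\om(r)(\K_{2r}-1)\,dr,\qquad\om(r)\coloneqq\frac{2^a\cd}{\Gamma(a)}\,r^{a-1}.
\end{equation}
The integral converges in $L^1$, and with all derivatives away from the origin.

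\begin{lemma}\label{lem:g}
We have $\g\ge-C$, $\ |x||\nabla\g(x)|\le C(\g(x)+C)$ for $x\ne0$, and $\int|x|^{1-a}|\nabla\g(x)|\,dx<\infty$.
\end{lemma}

\begin{proof}
The scales $r\ge1$ contribute a smooth function to \eqref{eq:rep}. Hence $\g=\int_0^2\om\K_{2r}\,dr+O(1)$, which is bounded below. By \eqref{eq:K},
\[
\int_0^1\om\,|x||\nabla\K_{2r}|\,dr\le C\int_0^1\om\,\K_{4r}\,dr\le C\int_0^2\om\,\K_{2r}\,dr,
\]
which gives the second claim. By H\"older's inequality and \eqref{eq:K},
\[
\int|x|^{1-a}|\nabla\K_{2r}|\,dx\le\big\||x|\nabla\K_{2r}\big\|_{L^1}^{1-a}\|\nabla\K_{2r}\|_{L^1}^a\le Cr^{-\frac a2}.
\]
Since $\om(r)r^{-a/2}$ is integrable on $(0,1)$, the third claim follows.
\end{proof}

\section{Well-posedness and decay estimates for the mean-field equation}\label{sec:WP}
In this section, constants may depend on $d,s,\M,X,n$. They do not depend on $\sigma$ or $\mu^0$ unless we say so.

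\subsection{Local well-posedness and smoothing}
For $r>0$ and $\varphi,\psi\in L^\infty$, define
\begin{gather*}
\mathsf{k}_r(y,z)\coloneqq\frac12\big(\nabla\K_r(y)-\nabla\K_r(z)\big)\cdot\M\nabla\g(y-z),\\
B_r(\varphi,\psi)(x)\coloneqq\iint\mathsf{k}_r(y,z)\,\varphi(x-y)\psi(x-z)\,dy\,dz .
\end{gather*}

\begin{lemma}\label{lem:B}
We have $\|\mathsf{k}_r\|_{L^1}\le Cr^{\frac a2-1}$ and $B_{r+r'}=\K_{r'}*B_r$. If $\varphi\in L^\infty$ and $\nabla\g*\varphi\in L^1$, then
\begin{equation}\label{eq:sym}
B_r(\varphi,\varphi)=-\K_r*\div(\varphi\,\M\nabla\g*\varphi).
\end{equation}
For each space $X$ of Theorem~\ref{thm:WP} and $0<r\le1$,
\begin{equation}\label{eq:B}
\|B_r(\varphi,\psi)\|_X\le Cr^{\frac a4-1}\|\varphi\|_X\|\psi\|_X .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:K},
\[
\|\nabla\K_r(\cdot+x)-\nabla\K_r\|_{L^1}\le C\min(r^{-\frac12},r^{-1}|x|)\le Cr^{\frac a2-1}|x|^{1-a}.
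\]
Multiplying by $|\nabla\g(x)|$ and integrating in $x$ gives the bound on $\mathsf{k}_r$, by Lemma~\ref{lem:g}. The semigroup identity follows from that of $\K_r$ and Fubini's theorem.

If $\g$ is replaced by the smooth even function $\K_{2\rho}$, the right side of \eqref{eq:sym} at $x$ equals
\[
\iint\nabla\K_r(y)\cdot\M\nabla\K_{2\rho}(y-z)\,\varphi(x-y)\varphi(x-z)\,dy\,dz .
\]
Symmetrizing in $y,z$ and integrating against $\om(\rho)\,d\rho$ proves \eqref{eq:sym} for smooth $\varphi$. The general case follows by mollifying $\varphi$.

The function $B_r(\varphi,\psi)$ is an integral of products of translates of $\varphi$ and $\psi$. For $X=L^\infty$ and $X=W^{2,\infty}$, the product rule therefore gives \eqref{eq:B}, even with $r^{a/2-1}$. These are the only cases used for Theorem~\ref{thm:main}.

For general $X$ with $\alpha>0$, we use three standard facts about Besov spaces \cite[Chapter 2]{BCD}:
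\begin{itemize}
\item $Y\coloneqq L^\infty\cap B^\alpha_{p,\infty}$ is a translation-invariant Banach algebra;
\item $L^\infty\cap B^{\alpha+a/2}_{p,\infty}\subset X\subset Y$;
\item $e^{r\D}$ maps $B^\alpha_{p,\infty}$ to $B^{\alpha+a/2}_{p,\infty}$ with norm at most $Cr^{-a/4}$ for $r\le1$.
\end{itemize}
They give $\|B_r(\varphi,\psi)\|_X\le Cr^{-a/4}\|B_{r/2}(\varphi,\psi)\|_Y\le Cr^{a/4-1}\|\varphi\|_X\|\psi\|_X$.
\end{proof}

In view of \eqref{eq:sym}, Duhamel's formula for \eqref{eq:lim} reads
\begin{equation}\label{eq:mild}
\mu^t=\K_{\sigma t}*\mu^0+\mathcal{B}(\mu,\mu)^t,\qquad
\mathcal{B}(\varphi,\psi)^t\coloneqq\int_0^tB_{\sigma(t-\tau)}(\varphi^\tau,\psi^\tau)\,d\tau .
\end{equation}
We take this as the definition of a solution. It makes sense for all bounded $\mu$. It agrees with the usual mild formulation whenever $\nabla\g*\mu^t\in L^1$, and in particular in the spaces of \cite{CRS}. By the semigroup identity, a solution may be restarted from any time.

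\begin{prop}\label{prop:lwp}
Fix $X$ and $n\ge0$. There is $C\ge1$ such that the following holds. Let $L>0$ and $\sigma T\coloneqq(C(1+L/\sigma))^{-4/a}$. Every datum with $\|\mu^0\|_X\le L$ has a solution on $[0,T]$ satisfying
\begin{equation}\label{eq:smooth}
\|\mu\|_*\coloneqq\sup_{0<t\le T}\sum_{k=0}^n(\sigma t)^{\frac k2}\|\nabla^{\otimes k}\mu^t\|_X\le CL .
\end{equation}
Two such solutions satisfy $\|\mu_1-\mu_2\|_*\le C\|\mu_1^0-\mu_2^0\|_X$. Bounded solutions are unique on any time interval.
\end{prop}

\begin{proof}
We use a fixed point argument in time-weighted norms, in the manner of Kato \cite{Kat}. Let $k\le n$, $0<\tau<t\le T$, and $r=\sigma(t-\tau)$. We may put $k$ derivatives on the first factor in $B_r=\K_{r/2}*B_{r/2}$, or distribute them over the arguments of $B_r$ by the Leibniz rule. By \eqref{eq:K} and \eqref{eq:B}, the two choices give, respectively,
\[
\|\nabla^{\otimes k}B_r(\varphi^\tau,\psi^\tau)\|_X\le Cr^{\frac a4-1}\|\varphi\|_*\|\psi\|_*\times
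\begin{cases}r^{-k/2},\\(\sigma\tau)^{-k/2}.\end{cases}
\]
One of $r$ and $\sigma\tau$ is at least $\sigma t/2$. Integrating in $\tau$, we get
\begin{equation}\label{eq:bil}
\|\mathcal{B}(\varphi,\psi)\|_*\le C_1\sigma^{-1}(\sigma T)^{\frac a4}\|\varphi\|_*\|\psi\|_* .
\end{equation}
Also $\|\K_{\sigma t}*\mu^0\|_*\le C_2\|\mu^0\|_X$ by \eqref{eq:K}. For $C\ge8C_1C_2$, the right side of \eqref{eq:mild} is therefore a $\frac12$-contraction of the ball $\{\|\mu\|_*\le2C_2L\}$. This gives existence and the Lipschitz bound. Finally, \eqref{eq:bil} with $X=L^\infty$ and $n=0$ shows that two bounded solutions with the same datum agree for a time depending only on their bounds. Restarting gives uniqueness.
\end{proof}

Let $\mu$ be the maximal solution with datum $\mu^0\in L^\infty$, defined on $[0,T_*)$. Apply Proposition~\ref{prop:lwp} with $X=L^\infty$, for every $n$ and from every starting time. This shows that all spatial derivatives of $\mu$ are locally bounded on $(0,T_*)$. By \eqref{eq:sym}, $\mu$ is then a smooth classical solution there. Moreover, $\mu^t\to\mu^0$ in $L^1$ as $t\to0$ by \eqref{eq:bil}, so the mass is conserved.

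\subsection{Maximum principle and $L^2$ control}

\begin{lemma}\label{lem:max}
Under the assumptions of Theorem~\ref{thm:WP}, for $0<t<T_*$,
\[
\inf\mu^0\le\mu^t\le\sup\mu^0,\qquad\|\mu^t-\bar\mu\|_{L^2}\le e^{-4\pi^2\sigma t}\|\mu^0-\bar\mu\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\beta\in C^2(\R)$ be convex, $P(z)\coloneqq z\beta'(z)-\beta(z)$, and $b\coloneqq\M\nabla\g*\mu$. Since $P'(z)=z\beta''(z)$, integration by parts gives
\begin{equation}\label{eq:beta}
\frac d{dt}\int\beta(\mu)+\sigma\int\beta''(\mu)|\nabla\mu|^2=-\int P(\mu)\div b .
\end{equation}
We claim that the right side is nonpositive. In the conservative case $\div b=0$, so let $\M=-\I$.

First take $\beta(z)=\sqrt{z^2+\delta^2}$, for which $|P|\le\delta$. Letting $\delta\to0$ shows that $\|\mu^t\|_{L^1}$ is nonincreasing on $(0,T_*)$. Thus $\|\mu^t\|_{L^1}\le\|\mu^0\|_{L^1}=\int\mu^t$, which means that $\mu^t\ge0$.

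For general convex $\beta$, the function $P$ is nondecreasing on $[0,\infty)$. As in the positivity lemma of \cite{CC}, it follows that
\[
Q(r)\coloneqq\int P(\mu)(\mu-\K_{2r}*\mu)=\frac12\iint\K_{2r}(x-y)\big(P(\mu(x))-P(\mu(y))\big)\big(\mu(x)-\mu(y)\big)\,dx\,dy\ge0 .
\]
Also $Q(r)=O(r)$ as $r\to0$. By \eqref{eq:rep}, and since $\om'\le0$,
\[
2\int P(\mu)\div b=\int_0^\infty\om Q'\,dr=\lim_{\rho\to\infty}\Big(\om(\rho)Q(\rho)-\int_0^\rho\om'Q\,dr\Big)\ge0 .
\]
This proves the claim.

The pointwise bounds follow by taking for $\beta$ the cube of the distance to $[\inf\mu^0,\sup\mu^0]$. The $L^2$ bound follows from the choice $\beta(z)=(z-\bar\mu)^2$ and Poincar\'e's inequality.
\end{proof}

\subsection{Derivative decay estimates}

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
Put $L=\|\mu^0\|_{L^\infty}$. By Lemma~\ref{lem:max}, Proposition~\ref{prop:lwp} applies with $X=L^\infty$ and the same $T$ from every starting time. Hence $T_*=\infty$. Starting from time $\max(t-T,0)$, we obtain, for every $n$,
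\begin{equation}\label{eq:unif}
\|\nabla^{\otimes n}\mu^t\|_{L^\infty}\le CL(1+L/\sigma)^{\frac{2n}a}\min(\sigma t,1)^{-\frac n2}.
\end{equation}
This gives \eqref{eq:relax} for $\sigma t\le1$. For $\sigma t\ge1$, Sobolev embedding and the Cauchy--Schwarz inequality in Fourier variables yield
\[
\|\nabla^{\otimes n}(\mu^t-\bar\mu)\|_{L^\infty}\le C\|\mu^t-\bar\mu\|_{H^{n+d}}\le C\|\mu^t-\bar\mu\|_{L^2}^{\frac12}\|\mu^t-\bar\mu\|_{H^{2n+2d}}^{\frac12}.
\]
Now \eqref{eq:relax} follows from Lemma~\ref{lem:max} and \eqref{eq:unif}.

Let $\mu^0\in X$. On an initial interval, Proposition~\ref{prop:lwp} gives Lipschitz dependence in $X$, and \eqref{eq:bil} gives $\|\mu^t-\K_{\sigma t}*\mu^0\|_X\to0$ as $t\to0$. Continuity at positive times follows from smoothness. For Lipschitz dependence at later times, apply Proposition~\ref{prop:lwp} in $L^\infty$ with $n>\alpha$ on finitely many overlapping intervals, and use $W^{n,\infty}\subset X$.
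\end{proof}

\begin{cor}\label{cor:u}
Let $\mu$ be as in Theorem~\ref{thm:main}, and let $u=\sigma\nabla\log\mu+\nabla\g*\mu$. Then, for $t>0$,
\[
\|u^t\|_{W^{1,\infty}}+\|\p_t\mu^t\|_{L^\infty}\le C,\qquad\|u^t\|_{W^{2,\infty}}\le Ct^{-\frac12}e^{-\sigma t},
\]
where $C$ depends only on $d,s,\sigma,\inf\mu^0$, and $\|\mu^0\|_{W^{2,\infty}}$.
\end{cor}

\begin{proof}
Use \eqref{eq:smooth} with $X=W^{2,\infty}$ and $n=1$ up to time $T$, and \eqref{eq:relax} afterwards. This gives $\|\mu^t\|_{W^{2,\infty}}\le C$ and $\|\nabla\mu^t\|_{W^{2,\infty}}\le Ct^{-1/2}e^{-\sigma t}$. Since $\mu^t\ge\inf\mu^0$, we also have $\|1/\mu^t\|_{W^{2,\infty}}\le C$. The claims follow from $u=\sigma\mu^{-1}\nabla\mu+\g*\nabla\mu$, $\g\in L^1$, and $\p_t\mu=\div(\mu u)$.
\end{proof}

\section{The modulated free energy approach}\label{sec:ME}
From now on, $\M=-\I$.

\subsection{The modulated free energy inequality}
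Let $\Omega\subset(\T^d)^N$ be the open set of pairwise distinct configurations, and let $\E^t$ denote integration against $f_N^t$. Put $G_N\coloneqq\exp\big(-\frac1{2N\sigma}\sum_{i\ne j}\g(x_i-x_j)\big)$ and $w_i\coloneqq\sigma\nabla_{x_i}\log(f_N/G_N)$. More precisely, $w_i$ is defined $f_N$-a.e.\ by
\begin{equation}\label{eq:w}
f_Nw_i=\sigma\nabla_{x_i}f_N+f_N\,\frac1N\sum_{j\ne i}\nabla\g(x_i-x_j)\qquad\text{in }\mathcal{D}'(\Omega).
\end{equation}
Equation \eqref{eq:liou} then reads $\p_tf_N=\sum_i\div_{x_i}(f_Nw_i)$. The next definition is that of \cite{BJW23} and \cite[Definition 5.1]{CRS}. We write out the weak formulation, reading the singular flux as in \cite[Appendix A]{CRS}.

\begin{mydef}\label{def:ent}
Let $(f_N^t)_{t\ge0}$ be probability densities with $\int\log(f_N^0/G_N)\,df_N^0<\infty$. They form an \emph{entropy solution} of \eqref{eq:liou} if the $w_i$ exist for a.e.\ time and, for all $t\ge0$ and all smooth functions $\Phi$ on $[0,t]\times(\T^d)^N$,
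\begin{gather}
\E^t\Phi^t-\E^0\Phi^0=\int_0^t\E^\tau\Big[\p_\tau\Phi-\sum_iw_i\cdot\nabla_{x_i}\Phi\Big]d\tau,\label{eq:weak}\\
\sigma\int\log\frac{f_N^t}{G_N}\,df_N^t+\int_0^t\E^\tau\sum_i|w_i|^2\,d\tau\le\sigma\int\log\frac{f_N^0}{G_N}\,df_N^0 .\label{eq:ent}
\end{gather}
\end{mydef}

\begin{prop}[Bresch--Jabin--Wang]\label{prop:MFE}
Under the assumptions of Theorem~\ref{thm:main}, $E_N(f_N^t,\mu^t)$ is bounded in $t$ for each $N$, and
\begin{equation}\label{eq:MFE}
E_N(f_N^t,\mu^t)\le E_N(f_N^0,\mu^0)-\frac12\int_0^t\E^\tau I_{u^\tau}(\ux_N,\mu^\tau)\,d\tau .
\end{equation}
\end{prop}

\begin{proof}
Since $\int f_N\log f_N\ge0$ and $\g\ge-C$, inequality \eqref{eq:ent} bounds the entropy and each $\E^t|\g(x_i-x_j)|$, $i\ne j$, uniformly in time. By Lemma~\ref{lem:g} and Corollary~\ref{cor:u}, it also bounds $\E^t|q_{u^t}(x_i,x_j)|$. Put $h\coloneqq\sigma\log\mu+\g*\mu$, so that $u=\nabla h$. Expanding the definition of $E_N$ gives
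\begin{equation}\label{eq:split}
E_N(f_N^t,\mu^t)=\frac\sigma N\int\log\frac{f_N^t}{G_N}\,df_N^t-\E^t\langle h^t,\mu_N\rangle+\frac12\langle\g*\mu^t,\mu^t\rangle ,
\end{equation}
which is bounded in $t$.

For $t>0$, we have $\int q_u(\cdot,y)\,d\mu(y)=u\cdot\nabla\g*\mu-\g*\div(\mu u)$. Indeed, this is clear with $\K_{2r}$ in place of $\g$, and one integrates using \eqref{eq:rep}. Together with $\p_t\mu=\div(\mu u)$, it gives
\begin{equation}\label{eq:dth}
\p_th=\sigma\div u+|u|^2-\int q_u(\cdot,y)\,d\mu(y),\qquad\frac d{dt}\langle\g*\mu,\mu\rangle=-\iint q_u\,d\mu^{\otimes2}.
\end{equation}

We apply \eqref{eq:ent} to the first term of \eqref{eq:split}, and \eqref{eq:weak} with $\Phi=\langle h,\mu_N\rangle$ to the second. To justify this test function at $t=0$, use $h^{t+\delta}$ and let $\delta\to0$, noting that $\p_th$ and $\nabla h$ are bounded. We obtain
\begin{multline}\label{eq:pre}
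E_N(f_N^t,\mu^t)-E_N(f_N^0,\mu^0)\\
\le\int_0^t\E^\tau\Big[\frac1N\sum_i\big(u(x_i)\cdot w_i-|w_i|^2\big)-\langle\p_\tau h,\mu_N\rangle-\frac12\iint q_u\,d\mu^{\otimes2}\Big]d\tau .
\end{multline}

Next, for a.e.\ $\tau$,
\begin{equation}\label{eq:ibp}
-\E^\tau\frac1N\sum_iu(x_i)\cdot w_i=\E^\tau\Big[\sigma\langle\div u,\mu_N\rangle-\frac12\iint q_u\,d\mu_N^{\otimes2}\Big].
\end{equation}
To see this, let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\delta\coloneqq\prod_{i<j}\chi(|x_i-x_j|/\delta)$. Test \eqref{eq:w} with $\chi_\delta u(x_i)$, sum over $i$, and symmetrize the double sum. The cutoff produces the extra term $\sigma\E^\tau\sum_iu(x_i)\cdot\nabla_{x_i}\chi_\delta$. Its integrand involves $u$ only through the quotients $(u(x_i)-u(x_j))/\delta$ with $|x_i-x_j|\le2\delta$. It is therefore bounded uniformly in $\delta$, and it tends to zero pointwise on $\Omega$. Dominated convergence gives \eqref{eq:ibp}.

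In \eqref{eq:pre}, use $u\cdot w-|w|^2\le|u|^2-u\cdot w$, and then \eqref{eq:ibp} and \eqref{eq:dth}. The terms $\langle\sigma\div u+|u|^2,\mu_N\rangle$ cancel. What remains inside the expectation is
\[
-\frac12\iint q_u\,d\mu_N^{\otimes2}+\iint q_u\,d\mu_N\,d\mu-\frac12\iint q_u\,d\mu^{\otimes2}=-\frac12I_u.\qedhere
\]
\end{proof}

\subsection{The modulated energy and the functional inequality}
Fix $\ux_N\in\Omega$ and a probability density $\mu\le\La$; necessarily $\La\ge1$. In this subsection, constants depend only on $d,s$, and $\|\cdot\|$ is the norm of $L^2(\T^d)$. Set
\[
\nu\coloneqq\mu_N-\mu,\qquad\nu_r\coloneqq\K_r*\nu,\qquad S(r)\coloneqq\iint_{\triangle^c}\K_{2r}(x-y)\,d(\mu_N+\mu)^{\otimes2}\ge0 .
\]
We separate small and large scales at
\[
\eta\coloneqq(N\La)^{-\frac2d}\le1,\qquad\text{for which}\qquad\La\eta^a=N^{-1}\eta^{-\frac s2}=\La^{\frac sd}N^{\frac sd-1}.
\]

\begin{lemma}\label{lem:coer}
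There is $\Cs_0(d,s)$ such that, for $\Cs\ge\Cs_0$,
\[
\mathcal{D}\coloneqq\int_0^{2\eta}\om S\,dr+\int_\eta^\infty\om\|\nu_r\|^2\,dr+\La\eta^a\le4\big(F_N(\ux_N,\mu)+\ep_N(\La)\big).
\]
In particular, $F_N+\ep_N(\La)\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rep}, $2F_N=\int_0^\infty\om(r)e(r)\,dr$, where $e(r)\coloneqq\iint_{\triangle^c}(\K_{2r}(x-y)-1)\,d\nu^{\otimes2}$. Restoring the diagonal gives
\[
e(r)=\|\nu_r\|^2-\frac{\K_{2r}(0)-1}N .
\]
Changing instead the sign of the cross terms gives
\[
e(r)=S(r)-4\langle\K_{2r}*\mu,\mu_N\rangle+\frac1N\ge S(r)-4\La .
\]
Let $\rho\in\{\eta,2\eta\}$. Using the first formula for $r>\rho$ and the second for $r<\rho$, we find
\begin{equation}\label{eq:rho}
\int_0^\rho\om S\,dr+\int_\rho^\infty\om\|\nu_r\|^2\,dr\le2F_N+C\La\eta^a+\frac1N\int_\eta^\infty\om\,(\K_{2r}(0)-1)\,dr .
\end{equation}
Recall that $\K_{2r}(0)=(8\pi r)^{-d/2}+O(1)$ for $r\le1$. If $s>0$, the last integral is thus at most $C\eta^{-s/2}$. If $s=0$, then $\om(r)(8\pi r)^{-d/2}=\frac1{2r}$ by \eqref{eq:g}, so the integral is at most $\frac1d\log(N\La)+C$. If $s<0$, it is at most $\g(0)$. Adding \eqref{eq:rho} for the two values of $\rho$ proves the lemma.
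\end{proof}

\begin{prop}\label{prop:FI}
For $\Cs\ge\Cs_0$ and every smooth $v:\T^d\to\R^d$,
\begin{equation}\label{eq:FI}
|I_v(\ux_N,\mu)|\le C\big(\|\nabla v\|_{L^\infty}+\|\D v\|_{L^\infty}\big)\big(F_N(\ux_N,\mu)+\ep_N(\La)\big).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\|\nabla v\|_{L^\infty}+\|\D v\|_{L^\infty}\le1$. By Lemma~\ref{lem:coer}, it suffices to prove $|I_v|\le C\mathcal{D}$. By \eqref{eq:rep},
\[
I_v=\int_0^\infty\om(r)J(r)\,dr,\qquad J(r)\coloneqq\iint(v(x)-v(y))\cdot\nabla\K_{2r}(x-y)\,d\nu^{\otimes2}(x,y).
\]
The integrand of $J$ vanishes on $\triangle$, so the diagonal may be included or omitted.

\emph{Step 1: small scales.} By \eqref{eq:K}, $|J(r)|\le CS(2r)$. Hence
\[
\int_0^\eta\om|J|\,dr\le C\int_0^{2\eta}\om S\,dr\le C\mathcal{D}.
\]

\emph{Step 2: large scales.} Put $R_r\coloneqq\K_r*(v\nu)-v\nu_r$, which is smooth for $r>0$. Since $\K_{2r}=\K_r*\K_r$ and $\K_r$ is even,
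\[
J(r)=2\int\nabla\nu_r\cdot\K_r*(v\nu)\,dx=-\int(\div v)\,\nu_r^2\,dx-2\int\nu_r\div R_r\,dx .
\]
Thus $|J(r)|\le C(\|\nu_r\|^2+\|\nabla R_r\|^2)$, and it remains to show that $\int_\eta^\infty\om\|\nabla R_r\|^2\,dr\le C\mathcal{D}$.

Both $\nu_r$ and $\K_r*(v\nu)$ solve the heat equation. Therefore
\[
(\p_r-\D)R_r=\D(v\nu_r)-v\D\nu_r=2\sum_{k=1}^d\p_k(\nu_r\p_kv)-\nu_r\D v .
\]
Test this equation with $\tilde R_r\coloneqq R_r-\int R_r\,dx$. By Poincar\'e's inequality,
\[
\frac12\frac d{dr}\|\tilde R_r\|^2+\|\nabla R_r\|^2\le C\|\nu_r\|\big(\|\nabla R_r\|+\|\tilde R_r\|\big)\le\frac12\|\nabla R_r\|^2+C\|\nu_r\|^2 .
\]
Because $\om$ is nonincreasing, it follows that
\[
\frac d{dr}\big(\om\|\tilde R_r\|^2\big)+\om\|\nabla R_r\|^2\le C\om\|\nu_r\|^2 .
\]
Integrating from $\eta$ to $\infty$ gives
\begin{equation}\label{eq:energy}
\int_\eta^\infty\om\|\nabla R_r\|^2\,dr\le\om(\eta)\|R_\eta\|^2+C\mathcal{D}.
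\end{equation}

\emph{Step 3: the term at $r=\eta$.} We have $R_\eta(x)=\int\K_\eta(x-y)(v(y)-v(x))\,d\nu(y)$. By \eqref{eq:K},
\[
|R_\eta|\le C\sqrt\eta\;\K_{2\eta}*(\mu_N+\mu)=C\sqrt\eta\,(\nu_{2\eta}+2\K_{2\eta}*\mu).
\]
Now $\|\K_{2\eta}*\mu\|^2\le\|\mu\|^2\le\La$, and $\|\nu_r\|$ is nonincreasing in $r$. Hence
\[
\om(\eta)\|R_\eta\|^2\le C\eta^a\big(\|\nu_{2\eta}\|^2+\La\big)\le C\int_\eta^{2\eta}\om\|\nu_r\|^2\,dr+C\La\eta^a\le C\mathcal{D}.
\]
Inserting this in \eqref{eq:energy} completes the proof.
\end{proof}

\subsection{Conclusion of the Gr\"onwall argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds in \eqref{eq:main} follow from $H_N\ge0$ and Lemma~\ref{lem:coer} with $\La=\|\mu^t\|_{L^\infty}$.

For the upper bound, fix $\La\coloneqq\|\mu^0\|_{L^\infty}$. By Theorem~\ref{thm:WP}, $\mu^t\le\La$ for all $t$. The function $y(t)\coloneqq E_N(f_N^t,\mu^t)+\ep_N(\La)$ is nonnegative and bounded, and $y(0)=\Ec_N^0$. Propositions~\ref{prop:MFE} and~\ref{prop:FI}, together with $H_N\ge0$, give
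\[
y(t)\le y(0)+C\int_0^t\|u^\tau\|_{W^{2,\infty}}\,y(\tau)\,d\tau .
\]
By Corollary~\ref{cor:u} and Gr\"onwall's lemma,
\[
y(t)\le\Ec_N^0\exp\Big(C\int_0^t\tau^{-\frac12}e^{-\sigma\tau}\,d\tau\Big)\le e^{C\min(\sqrt t,1)}\,\Ec_N^0 .
\]

If $s\ge0$, then $\ep_N$ is nondecreasing, so $\Ec_N^t\le y(t)$ and \eqref{eq:main} follows.

If $s<0$, then $d=1$ and $F_N+\frac{\g(0)}{2N}=\frac12\int_0^\infty\om\|\nu_r\|^2\,dr\ge0$. Hence $\Ec_N^t\le(\La/\|\mu^t\|_{L^\infty})^{|s|}\,y(t)$. Since $\p_t\mu$ is bounded and $\|\mu^t\|_{L^\infty}\ge1$, we have $\La/\|\mu^t\|_{L^\infty}\le1+C\min(t,1)$. Enlarging $C$ gives \eqref{eq:main} in this case as well.
\end{proof}

\begin{thebibliography}{BCDJ26}

\bibitem[AT14]{AT} L. Ambrosio and D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE \textbf{7} (2014).

\bibitem[BCD11]{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

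\bibitem[BCDJ26]{BCDJ} E. Bru\`e, M. Colombo, G. De Philippis, and C. J. P. Johansson, \emph{Regularity estimates in transport equations via heat flow and quantitative differentiation}, arXiv:2607.13751.

\bibitem[BJW19]{BJW19} D. Bresch, P.-E. Jabin, and Z. Wang, \emph{Modulated free energy and mean field limit}, S\'eminaire Laurent Schwartz, EDP et applications (2019--2020).

\bibitem[BJW23]{BJW23} D. Bresch, P.-E. Jabin, and Z. Wang, \emph{Mean field limit and quantitative estimates with singular attractive kernels}, Duke Math. J. \textbf{172} (2023).

\bibitem[CC04]{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. \textbf{249} (2004).

\bibitem[CRS23]{CRS} A. Chodron de Courcel, M. Rosenzweig, and S. Serfaty, \emph{Sharp uniform-in-time mean-field convergence for singular periodic Riesz flows}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, doi:10.4171/AIHPC/105. Numbering refers to the arXiv version of April 2023.

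\bibitem[Del91]{Del} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[DGR26]{DGR} M. G. Delgadino, R. Gvalani, and M. Rosenzweig, \emph{Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime}, arXiv:2609.02743.

\bibitem[DL89]{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989).

\bibitem[Due16]{Due} M. Duerinckx, \emph{Mean-field limits for some Riesz interaction gradient flows}, SIAM J. Math. Anal. \textbf{48} (2016).

\bibitem[HRS25]{HRS} E. Hess-Childs, M. Rosenzweig, and S. Serfaty, \emph{A sharp commutator estimate for all Riesz modulated energies}, arXiv:2511.13461.

\bibitem[JW18]{JW} P.-E. Jabin and Z. Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. \textbf{214} (2018).

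\bibitem[Kat84]{Kat} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. \textbf{187} (1984).

\bibitem[LG26]{LG} J. Lee and P. Ghosal, \emph{Uniform-in-time and uniform-in-temperature particle approximations of Coulomb MMD flows}, arXiv:2610.15950.

\bibitem[LR26]{LR} D. Lee and A. Rose, \emph{First-order commutator estimates for K\"all\'en--Lehmann type kernels}, arXiv:2612.16556.

\bibitem[PS19]{PS} M. Petrache and S. Serfaty, \emph{Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture}, arXiv:1908.09714.

\bibitem[RS23]{RS23} M. Rosenzweig and S. Serfaty, \emph{Global-in-time mean-field convergence for singular Riesz-type diffusive flows}, Ann. Appl. Probab. \textbf{33} (2023).

\bibitem[RS26]{RS26} M. Rosenzweig and S. Serfaty, \emph{Sharp commutator estimates of all order for Coulomb and Riesz modulated energies}, Comm. Pure Appl. Math. \textbf{79} (2026).

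\bibitem[Sch95]{Sch} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations \textbf{20} (1995).

\bibitem[Ser20]{Ser} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. \textbf{169} (2020).

\end{thebibliography}
\end{document}
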